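\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ah}{\widehat{\mathcal A}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2(\R)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Groups in algebras with continuous inversion]{Groups in algebras with continuous inversion, without completeness or convexity}
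\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every continuous homomorphism from an almost connected locally compact group into the unit group of a locally convex algebra with continuous inversion factors through a Banach subalgebra of the completion, and has the same kernel as a matrix representation. This removes the completeness hypothesis from the linearity theorem of Belti\c t\u a and Neeb, and leads to a version for pro-Lie groups. Local convexity can be weakened to the existence of a separating dual, but it cannot be omitted. Without it, a connected Lie group having no quotient $\SLt$ admits an injective continuous homomorphism into such a unit group precisely when its compact subgroups generate a linear group.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the groups whose points can be told apart by continuous homomorphisms into unit groups of algebras with continuous inversion. Suppose that the algebras are locally convex, or only have a separating dual. We prove that for an almost connected pro-Lie group these homomorphisms separate exactly the same points as the finite-dimensional representations do (Theorem~\ref{main} below). No completeness is assumed. In particular, an almost connected locally compact group with one injective homomorphism of this kind is a linear Lie group.

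For connected Lie groups and Banach algebras this is due to Luminet and Valette \cite{LV94}. Belti\c t\u a and Neeb \cite[Theorem~5.3]{BN08} extended it to the locally convex algebras with continuous inversion that are FC-complete, that is, closed under holomorphic functional calculus. Theirs is the strongest earlier statement known to us. Its hypothesis cannot be removed simply by completing the algebra, since Han \cite{Ha26} has shown that the unit group of the completion need not be open. For locally compact groups, factorization through a Lie quotient was obtained by Shtern for Banach algebras and by Chirvasitu for locally exponential target groups; see \cite{Ch23}.

The proof in \cite{BN08} rests on commutativity modulo the radical, and it is left undecided there whether the Banach space methods of \cite{LV94} can reach non-normable algebras. We show that they can, because every finite-dimensional Lie subalgebra lies in a Banach algebra which is continuously included in the completion (Theorem~\ref{bounded} and Corollary~\ref{banach}). The estimate behind this comes from word length in nilpotent groups. Word length was used earlier by Aristov \cite{Ar18} to study Banach algebra completions of enveloping algebras.

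It is then natural to ask whether any assumption on the dual is needed. One is: the Heisenberg group modulo a lattice in its center is not linear, yet it has an injective continuous homomorphism into a topological division algebra. For general algebras with continuous inversion, the condition that replaces linearity of a connected Lie group $G$ is linearity of the subgroup generated by its compact subgroups (Theorem~\ref{nonconvex}). We prove that this is always necessary, and that it is sufficient unless $G$ maps onto the universal cover $\SLt$. Sufficiency in that case is left open.

Section~2 collects preliminaries. Section~3 contains the estimate for products of elements of a Lie subalgebra. In Section~4 we construct non-locally convex topologies on algebras of fractions. The two main theorems are proved in Section~5.

\section{Preliminaries}

\subsection*{Preliminaries on topological algebras}

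\begin{definition}
Algebras are complex, associative and unital. A \emph{topological algebra} is an algebra with a Hausdorff vector topology for which multiplication is jointly continuous. It has \emph{continuous inversion} if its unit group is open and inversion is continuous there. If it is moreover locally convex, it is called a \emph{CIA}. It has a \emph{separating dual} if the continuous linear functionals, or equivalently the continuous seminorms, separate its points.
\end{definition}

Real CIAs are covered by complexification \cite[Proposition~3.4]{Gl02}.

\begin{remark}
For a topological algebra $\Ac$ with separating dual, let $\Ah$ be its completion with respect to all continuous seminorms. Given such a seminorm $p$ and $m\ge1$, there is another one $q$ with
\begin{equation}\label{prod}
p(a_1\cdots a_m)\le q(a_1)\cdots q(a_m).
\end{equation}
Indeed, take the gauge of the absolutely convex hull of a $0$-neighborhood $V$ with $p\le1$ on $V^m$. So $\Ah$ is a complete locally convex algebra, and $\Ac\to\Ah$ is a continuous injection.
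\end{remark}

\begin{remark}\label{disc}
Let $\Cc$ be a complete locally convex algebra. We call $x\in\Cc$ \emph{regular} if $\{(x/r)^n\mid n\ge0\}$ is bounded for some $r>0$. Then $z\mapsto e^{zx}$ is an entire one-parameter group, and
\begin{equation}\label{type}
p(e^{zx})\le c_pe^{r|z|}
\end{equation}
for every continuous seminorm $p$, with $r$ independent of $p$.

A \emph{Banach subalgebra} of $\Cc$ is a unital subalgebra with a Banach algebra norm for which the inclusion is continuous. Every bounded multiplicative monoid in $\Cc$ lies in one, namely the span of its closed absolutely convex hull, normed by the gauge of that hull (cf.\ \cite{Al65}).
\end{remark}

The use of Cauchy's estimates in the next lemma goes back to Turpin \cite{Tu70}.

\begin{lemma}\label{log}
Let $\Ac$ have continuous inversion and a separating dual.
\begin{itemize}
\item[(1)] All elements of $\Ac$ are regular in $\Ah$. Every continuous homomorphism $\gamma\colon\R\to\Ac^\times$ has the form $\gamma(t)=e^{tx}$ with $x\in\Ah$ regular.
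\item[(2)] Some identity neighborhood in $\Ac^\times$ contains no non-trivial compact subgroup.
\item[(3)] For each continuous seminorm $p$ there is an identity neighborhood $U\subseteq\Ac^\times$ such that, if all positive powers of $u$ lie in $U$, then $p((u-1)a)=0$ for all $a\in\Ah$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an open balanced $0$-neighborhood $W$ with $1+4W\subseteq\Ac^\times$. For $a\in W$, the resolvent identity shows that $z\mapsto(1-za)^{-1}\in\Ah$ is holomorphic near the disc $|z|\le4$, with Taylor coefficients $a^n$. Hence
\begin{equation}\label{cauchy}
p(a^n)\le4^{-n}\max_{|z|=4}p\big((1-za)^{-1}\big).
\end{equation}
As $W$ is absorbing, all elements of $\Ac$ are regular. The maximum in \eqref{cauchy} is locally bounded in $a$, so the logarithmic series defines a continuous map $\log\colon1+W\to\Ah$.

Consider the Banach algebra of power series $\sum c_{mn}X^mY^n$ with finite norm $\sum|c_{mn}|4^{-m-n}$. If $a,b\in W$ commute, then by \eqref{prod} and \eqref{cauchy} the substitution $X\mapsto a$, $Y\mapsto b$ is a continuous homomorphism from this algebra into $\Ah$. Note that $\|X+Y+XY\|<1$. The usual identities in Banach algebras now give the following. For $u\in1+W$ the element $\log u$ is regular, $e^{\log u}=u$, and $u-1\in(\log u)\Ah$. If $u,v,uv\in1+W$ and $uv=vu$, then $\log uv=\log u+\log v$.

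(1) Near $0$ the map $\log\circ\gamma$ is continuous and additive, so it is $t\mapsto tx$ for a regular $x$. Thus $\gamma(t)=e^{tx}$ for small $t$, and hence for all $t$.

(2) If $u$ lies in a compact subgroup contained in $1+W$, then the sequence $n\log u=\log u^n$ is bounded. So $\log u=0$ and $u=1$.

(3) Take $q$ as in \eqref{prod} with $m=2$, and put $U=\{u\in1+W\mid q(\log u)<1\}$. The hypothesis on $u$ gives $q(\log u)=0$, so $p$ vanishes on $(\log u)\Ah$.
\end{proof}

\subsection*{Preliminaries on groups}

Lie groups are finite-dimensional, and representations are continuous and finite-dimensional. A Lie group is \emph{linear} if it is isomorphic to a closed subgroup of some $\mathrm{GL}_n(\R)$. A topological group $G$ with identity component $G_0$ is \emph{almost connected} if $G/G_0$ is compact.

\begin{remark}\label{known}
We shall use three known results.

(a) A connected Lie group is linear if continuous homomorphisms into unit groups of Banach algebras separate its points \cite{LV94}. This extends to Lie groups with finitely many components, because the representation induced from a closed embedding of $G_0$ is a closed embedding of $G$.

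(b) In an almost connected pro-Lie group, each identity neighborhood contains a closed normal subgroup $N$ such that $G/N$ is a Lie group with finitely many components \cite{HM07}. This is the only property of such groups that we need. Almost connected locally compact groups belong to this class, and for them $N$ can be taken compact \cite[\S4.6]{MZ55}.

(c) In a Lie group $G$ with finitely many components, each compact subgroup lies in a maximal one $K$. One has $G=KG_0$, and $K\to G$ is a homotopy equivalence \cite[XV.3.1]{Ho65}.
\end{remark}

For a connected Lie group $G$, let $G_c$ denote the subgroup generated by all compact subgroups.

\begin{lemma}\label{Gc}
The subgroup $G_c$ is closed, connected and normal, and its Lie algebra is spanned by the elements $x$ with $\exp x=1$. The group $G/G_c$ is contractible. It is solvable if $G$ has no quotient isomorphic to $\SLt$.
\end{lemma}

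\begin{proof}
Maximal compact subgroups of $G$ are connected, hence are unions of tori. So $G_c$ is generated by the circle subgroups. The span of $\exp^{-1}(1)$ is $\Ad(G)$-invariant and hence an ideal. The corresponding analytic subgroup contains all circles, and coordinates of the second kind show that it is generated by them. It therefore equals $G_c$.

An analytic subgroup is closed if it contains the closures of its one-parameter subgroups \cite[XVI.2.4]{Ho65}. This applies to $G_c$, since a one-parameter subgroup is closed or relatively compact.

By Remark~\ref{known}(c), $G_c\to G$ is a homotopy equivalence, so $G/G_c$ is contractible. By the Levi decomposition, its quotient by the radical is a product of contractible simple Lie groups. The only such simple group is $\SLt$.
\end{proof}

\begin{lemma}\label{span}
Let $\theta$ be a homomorphism from $G_c$ into the unit group of an algebra. Suppose that $t\mapsto\theta(\exp tx)$ is a trigonometric polynomial whenever $\exp x=1$. Then $\theta(G_c)$ spans a finite-dimensional algebra $F$, and $\theta\colon G_c\to F^\times$ is continuous.
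\end{lemma}

\begin{proof}
Use coordinates of the second kind for a basis consisting of such elements $x$. They show that on some identity neighborhood $U$, the map $\theta$ is analytic with values in a finite-dimensional subspace $E$. For every linear functional $\ell$, the function $\ell\circ\theta$ is then analytic on each translate $gU$. If $\ell$ vanishes on $E$, this function vanishes on $U$ and hence on the connected group $G_c$. Thus $\theta(G_c)\subseteq E$, and both assertions follow.
\end{proof}

The last preliminary is due to Strebel \cite{St74}.

\begin{lemma}\label{strebel}
Let $H$ be a group having a finite normal series with torsion-free abelian factors, and let $Y$ be a vector space. Suppose that the images of elements $y_i\in\C[H]\otimes Y$ under the augmentation $\C[H]\otimes Y\to Y$ are linearly independent. Then the $y_i$ are linearly independent over $\C[H]$.
\end{lemma}

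\begin{proof}
If $H$ is abelian, then $\C[H]$ is a commutative domain, and a minor with non-zero augmentation is non-zero. In general we use induction on the length of the series. Let $H_1$ be its first proper term and let $t$ run through a transversal. By the abelian case, the images of the $ty_i$ in $\C[H/H_1]\otimes Y$ are linearly independent. By induction the $ty_i$ are independent over $\C[H_1]$, which is the assertion.
\end{proof}

\section{Products in Lie subalgebras}

In this section $\Cc$ is a complete locally convex algebra. Its unit group need not be open. We begin with a version of \cite[Corollary~3.4]{BN08}.

\begin{lemma}\label{nil}
If $h\in\Cc$ is regular and $(\ad h-\lambda)^my=0$ with $\lambda\ne0$, then $y$ is nilpotent.
\end{lemma}

\begin{proof}
Let the powers of $h/r$ be bounded. By the binomial formula and \eqref{prod}, the sequence $(2r)^{-n}(\ad h)^nv$ is bounded for each $v\in\Cc$. So the eigenvalues of $\ad h$ have modulus at most $2r$. By Leibniz's rule, a power of $\ad h-k\lambda$ annihilates $y^k$. Hence $y^k=0$ for $k|\lambda|>2r$.
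\end{proof}

\begin{proposition}\label{nilpotent}
Let $\h\subseteq\Cc$ be a finite-dimensional nilpotent real Lie subalgebra consisting of regular elements. Then there are a basis $x_1,\dots,x_d$ of $\h$ and $\beta>0$ such that the set
$$D=\{\beta^{-n}x_{i_1}\cdots x_{i_n}\mid n\ge0,\ 1\le i_1,\dots,i_n\le d\}$$
is bounded.
\end{proposition}

\begin{proof}
Choose the basis so that $x_j,\dots,x_d$ span an ideal for each $j$. Let $H$ be the simply connected complex Lie group with Lie algebra $\h\otimes\C$, and let $\phi\colon\h\otimes\C\to\Cc$ be the natural map.

{\bf Step 1:} There is a homomorphism $\Pi\colon H\to\Cc^\times$ with $\Pi(\exp zx_i)=e^{zx_i}$ for all $z\in\C$.

The coordinates of the second kind for our basis are global, so we can define a holomorphic map by
$$\Pi(\exp z_1x_1\cdots\exp z_dx_d)=e^{z_1x_1}\cdots e^{z_dx_d}.$$
Comparison of Taylor coefficients gives $e^{zx_i}\phi(y)e^{-zx_i}=\phi(e^{z\ad x_i}y)$. Consequently
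$$(\mathrm d\Pi)\Pi^{-1}=\sum_j\phi\big(e^{z_1\ad x_1}\cdots e^{z_{j-1}\ad x_{j-1}}x_j\big)\,\mathrm dz_j=\phi\circ\kappa,$$
where $\kappa$ is the right-invariant Maurer--Cartan form of $H$. By this invariance, $g\mapsto\Pi(g)^{-1}\Pi(gh)$ has derivative zero for each $h\in H$. It is therefore constant, with value $\Pi(h)$.

{\bf Step 2:} There is $m$ such that, for every $n\ge1$, each product
$$g=\exp(z_1x_{i_1})\cdots\exp(z_nx_{i_n}),\qquad|z_j|\le1,$$
is also a product of $m$ factors $\exp(wx_i)$ with $|w|\le n$.

This is a scaling argument familiar from the study of polynomial growth (cf.\ \cite{Gu73}). It suffices to work in the free nilpotent complex Lie group of the same class on generators $x_1,\dots,x_d$, since it maps onto $H$. That group has automorphisms $\delta_t$, $t>0$, which multiply each generator by $t$. Fix a left-invariant Hermitian metric in which the $x_i$ are unit vectors. Then $\delta_{1/n}(g)$ lies in the closed unit ball, which is compact.

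The compact symmetric set $\Omega=\{\exp(wx_i)\mid|w|\le1,\ 1\le i\le d\}$ generates the group. By Baire's theorem some power of $\Omega$ is an identity neighborhood, so some power $\Omega^m$ contains the unit ball. Now apply $\delta_n$.

{\bf Step 3:} The set $D$ is bounded for a suitable $\beta$.

Choose $r$ so that \eqref{type} holds for all $x_i$. Given $p$, choose $q$ as in \eqref{prod}. Steps 1 and 2 yield
$$p\big(e^{z_1x_{i_1}}\cdots e^{z_nx_{i_n}}\big)\le c_q^me^{mrn}\qquad(|z_j|\le1).$$
The Taylor coefficient of $z_1\cdots z_n$ in this product is $x_{i_1}\cdots x_{i_n}$, and by Cauchy's estimate it obeys the same bound. So $\beta=e^{mr}$, which does not depend on $p$, has the required property.
\end{proof}

\begin{theorem}\label{bounded}
Let $\g\subseteq\Cc$ be a finite-dimensional real Lie subalgebra consisting of regular elements. Then some $0$-neighborhood of $\g$ generates a bounded multiplicative monoid.
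\end{theorem}

\begin{proof}
Let $\fj$ be the span of those elements of $\g+i\g$ which are nilpotent in $\Cc$. Conjugation by $e^{tx}$, $x\in\g$, preserves both $\g+i\g$ and nilpotency. Hence $\fj$ is an ideal of $\g+i\g$. The unital algebra $E$ generated by $\fj$ is spanned by the ordered monomials in a basis of $\fj$. Taking a basis of nilpotent elements, we see that $\dim E<\infty$. Also $[\g,E]\subseteq E$.

Let $\h$ be a Cartan subalgebra of $\g$, and take $x_i$, $\beta$ and $D$ from Proposition~\ref{nilpotent}. By Lemma~\ref{nil}, the root spaces of $\g\otimes\C$ for non-zero roots are mapped into $\fj$. Thus $\g\subseteq E+\sum_i\C x_i$.

Let $E_1$ be the closed unit ball of a submultiplicative norm on $E$ with $\|1\|=1$, and let $D'$ be the absolutely convex hull of $E_1D$. It is bounded, contains $1$, and satisfies $E_1D'\subseteq D'$. For $a\in E_1$ and $b\in D$ we have
$$x_iab=[x_i,a]b+ax_ib\in\big(\|\ad x_i|_E\|+\beta\big)D'.$$
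So the absolutely convex monoid $\{y\in\Cc\mid yD'\subseteq D'\}$ absorbs every element of $\g$, and hence contains a $0$-neighborhood of $\g$. It is bounded because it lies in $D'$.
\end{proof}

Together with Lemma~\ref{log}(1) and Remark~\ref{disc} this gives:

\begin{corollary}\label{banach}
If $\Ac$ has continuous inversion and a separating dual, then each finite-dimensional Lie subalgebra of $\Ac$ lies in a Banach subalgebra of $\Ah$.
\end{corollary}

\section{Topologies on algebras of fractions}

Throughout this section $G$ is a connected Lie group such that $N=G_c$ is linear and $Q=G/N$ is solvable. We shall embed $G$ in an algebra with a rank function, show that the rank is lower semicontinuous, and use this to construct a topology.

\begin{lemma}\label{F}
There are a finite-dimensional algebra $F$, an injective continuous homomorphism $\theta\colon N\to F^\times$ whose image spans $F$, and a continuous action $\alpha$ of $G$ on $F$ by automorphisms with $\alpha_g(\theta(n))=\theta(gng^{-1})$.
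\end{lemma}

\begin{proof}
Let $\rho\colon N\to\mathrm{GL}_m(\C)$ be a faithful representation. In the algebra of all maps $G\to M_m(\C)$ put $\theta(n)(g)=\rho(g^{-1}ng)$. If $\exp x=1$, the eigenvalues of $\mathrm d\rho(\Ad(g^{-1})x)$ lie in $2\pi i\Z$. Since $G$ is connected, they do not depend on $g$. So $\theta(\exp tx)$ is a trigonometric polynomial in $t$, and Lemma~\ref{span} applies. Left translation of functions defines $\alpha$. It satisfies the stated formula, which also shows that it is continuous.
\end{proof}

The kernel $I$ of $\C[N]\to F$ is $G$-invariant, so we may form the algebra $R=\C[G]/I\C[G]$, where the group algebras are those of the abstract groups. As $Q$ is contractible, there is a continuous section $s\colon Q\to G$ with $s(1)=1$. Then $R=\bigoplus_{q\in Q}Fs(q)$, with
\begin{equation}\label{mult}
fs(q)\cdot f's(q')=f\,\alpha_{s(q)}(f')\,\theta\big(s(q)s(q')s(qq')^{-1}\big)\,s(qq'),
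\end{equation}
and $G$ injects into $R^\times$. We write row vectors $v\in R^n$ as $\sum v_qs(q)$ with $v_q\in F^n$. Let $R^n_\Phi$ be the space of those supported in $\Phi\subseteq Q$.

The factors of the derived series of the simply connected solvable group $Q$ are vector groups. Hence $Q$ has a left-invariant total order, which we fix. For $M\in M_n(R)$ define the integer
$$\rk M=\dim_\C\{v_1\mid v\in R^nM,\ v_q=0\text{ for all }q>1\}.$$
Left multiplication by $s(q)$ translates supports by $q$ and acts bijectively on each coefficient. Filtering by the largest element of the support, we therefore get
\begin{equation}\label{upper}
\dim(R^nM\cap R^n_\Phi)\le|\Phi|\rk M\qquad\text{for finite }\Phi\subseteq Q.
\end{equation}
Let $r=\rk M$. Choose $u_1,\dots,u_r\in R^n$ such that the $u_jM$ are supported in $\{q\le1\}$ and have linearly independent coefficients at $1$. Looking at the largest $q$ in a linear relation, we see that
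\begin{equation}\label{lower}
\text{the vectors }s(q)u_jM\quad(q\in Q,\ 1\le j\le r)\quad\text{are linearly independent.}
\end{equation}

The next lemma identifies $\rk$ with a F{\o}lner rank of the kind studied by Elek \cite{El03}.

\begin{lemma}\label{S}
Let $d=\dim F$. There are an algebra $S\supseteq R$ and an extension of $\rk$ to functions $M_n(S)\to[0,nd]$ with the following properties. The rank is additive on block diagonal matrices and unchanged by multiplication with invertible matrices. It is $0$ exactly for the zero matrix, and $nd$ exactly for the invertible matrices.
\end{lemma}

\begin{proof}
The abstract group $Q$ is amenable. So there is a net of non-empty finite sets $\Phi\subseteq Q$ with $|\Phi T\setminus\Phi|=o(|\Phi|)$ for every finite $T$. Then $qT\subseteq\Phi$ for all but $o(|\Phi|)$ elements $q\in\Phi$. Let $M_\Phi$ be the operator $v\mapsto(vM)|_\Phi$ on $R^n_\Phi$, operators being written on the right. By \eqref{upper} and \eqref{lower},
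$$\rank(M_\Phi)/|\Phi|\longrightarrow\rk M.$$

Fix an ultrafilter containing the tails of the net. Let $S$ be the quotient of $\prod_\Phi\mathrm{End}(R_\Phi)$ by the ideal of those $(a_\Phi)$ for which $\rank(a_\Phi)/|\Phi|$ has ultralimit $0$. The same ultralimit defines $\rk$ on $M_n(S)$. The listed properties follow from those of the ordinary rank. For the last one, note that a square matrix of corank $k$ differs from an invertible one by a matrix of rank $k$.

For $a,b\in R$ the rank of $(ab)_\Phi-a_\Phi b_\Phi$ is $o(|\Phi|)$, so $a\mapsto(a_\Phi)$ defines a homomorphism $R\to S$. It is injective because $\rk a\ge1$ for $a\ne0$.
\end{proof}

For a sequence in $R^n$ we write $y^{(k)}\to y$ if there are presentations
\begin{equation}\label{conv}
y^{(k)}=\sum_{i=1}^mf_i^{(k)}s(q_i^{(k)}),\qquad y=\sum_{i=1}^mf_is(q_i)
\end{equation}
with $m$ fixed, $f_i^{(k)}\to f_i$ in $F^n$ and $q_i^{(k)}\to q_i$ in $Q$. The $q_i$ need not be distinct. The same notation is used for matrices. By \eqref{mult}, this convergence is compatible with sums and products. Convergent sequences in $\C$ and in $G$ converge in this sense.

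\begin{proposition}\label{lsc}
If $M^{(k)}\to M$ in $M_n(R)$, then $\rk M^{(k)}\ge\rk M$ for all large $k$.
\end{proposition}

\begin{proof}
Let $r=\rk M$. If the assertion fails, we may pass to a subsequence with $\rk M^{(k)}\le r-1$ for all $k$. Fix a free ultrafilter $\omega$ on $\mathbb N$, to which ``almost all'' will refer.

Let $\Lambda$ be the group of convergent sequences in $Q$, modulo equality for almost all $k$. It is solvable. We have $\Lambda=H\rtimes Q$, where $H$ consists of the classes of sequences tending to $1$, and $Q$ of the constant ones. The derived series of $Q$ induces a finite normal series of $H$ whose factors embed in ultrapowers of vector groups. So Lemma~\ref{strebel} applies to $H$.

To a sequence as in \eqref{conv} we attach the \emph{symbol}
$$\sum_i[q_i^{(k)}]\otimes f_i\in\C[\Lambda]\otimes F^n.$$
Its coefficient at $[q^{(k)}]$ is the $\omega$-limit of the coefficient of $y^{(k)}$ at $q^{(k)}$. Symbols have three properties.
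\begin{itemize}
\item[(i)] If finitely many sequences have linearly independent symbols, then their $k$-th terms are linearly independent for almost all $k$. Indeed, a non-zero minor of the symbols is an $\omega$-limit of minors of the $k$-th terms.
\item[(ii)] For $h=[h^{(k)}]\in H$, the symbol of $(s(h^{(k)})y^{(k)})$ is $h$ times that of $(y^{(k)})$. This follows from \eqref{mult} and the continuity of $\alpha$, $\theta$ and $s$.
\item[(iii)] Identify $\C[\Lambda]\otimes F^n$ with $\C[H]\otimes R^n$ by $hq\otimes f\mapsto h\otimes fs(q)$. Then the augmentation sends the symbol to the limit $y$.
\end{itemize}

Take $u_1,\dots,u_r$ as in \eqref{lower}. By (iii) and Lemma~\ref{strebel}, the symbols of the sequences $(s(q)u_jM^{(k)})$, with $q\in Q$ and $1\le j\le r$, are independent over $\C[H]$. By (ii), the sequences
$$y^{(k)}_{\lambda,j}=s(h^{(k)})s(q)u_jM^{(k)}\in R^nM^{(k)}\qquad(\lambda=hq\in\Lambda,\ 1\le j\le r)$$
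then have symbols which are independent over $\C$.

Let $T\subseteq\Lambda$ be the finite set of classes $[q_i^{(k)}]$ occurring in presentations of the $r$ sequences $(u_jM^{(k)})$, and let $\Phi\subseteq\Lambda$ be finite. For almost all $k$, the $r|\Phi|$ vectors $y_{\lambda,j}^{(k)}$ with $\lambda\in\Phi$ are independent by (i), and they are all supported in one set of $|\Phi T|$ elements. Now \eqref{upper} gives
$$r|\Phi|\le(r-1)|\Phi T|.$$
As $\Phi$ was arbitrary, this contradicts the amenability of $\Lambda$.
\end{proof}

\begin{theorem}\label{fractions}
The smallest subalgebra $\Ac\subseteq S$ which contains $G$ and is closed under taking inverses in $S$ carries a topology for which it has continuous inversion and the inclusion $G\to\Ac^\times$ is continuous.
\end{theorem}

\begin{proof}
Consider formal expressions $t$ built by sums, products and inverses from variables ranging over $\C$ or over $G$, each variable occurring once. Up to renaming there are countably many. Each has a parameter manifold $P_t=\C^a\times G^b$, a subset $U_t\subseteq P_t$ on which all the required inverses exist in $S$, and an evaluation map $\ev_t\colon U_t\to S$. We have
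\begin{equation}\label{dom}
U_{t+t'}=U_{tt'}=U_t\times U_{t'},\qquad U_{t^{-1}}=\ev_t^{-1}(S^\times).
\end{equation}
The union of the images of the maps $\ev_t$ is $\Ac$, and $\Ac^\times=\Ac\cap S^\times$.

{\bf Step 1:} The sets $U_t$, $\ev_t^{-1}(S\setminus\{0\})$ and $\ev_t^{-1}(S^\times)$ are open in $P_t$.

We use the standard linearization of rational expressions (cf.\ \cite{Co95}). On $U_t$ we can write $\ev_t=uM^{-1}v$, where $M$ is invertible over $S$, and the entries of the row $u$, the square matrix $M$ and the column $v$ are non-commutative polynomials in the variables. This is clear for a single variable. For a sum take block diagonal matrices. For a product use
$$uM^{-1}v\,u'M'^{-1}v'=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}M&-vu'\\0&M'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.$$
For an inverse, note that row and column operations transform
$$\widetilde M=\begin{pmatrix}M&v\\-u&0\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}M&0\\0&\ev_t\end{pmatrix}.$$
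Where $\ev_t$ is invertible, its inverse is the lower right entry of $\widetilde M^{-1}$.

If $M$ has size $n$, the same reduction gives $\rk\ev_t=\rk\widetilde M-nd$. By Proposition~\ref{lsc}, the sets $\{\rk\ev_t>0\}$ and $\{\rk\ev_t=d\}$ are open in $U_t$. By Lemma~\ref{S}, these are the two preimages in question. Induction using \eqref{dom} now shows that $U_t$ is open in $P_t$.

{\bf Step 2:} Give $\Ac$ the quotient topology from $\ev\colon X=\coprod_tU_t\to\Ac$. Then $\Ac$ is Hausdorff and $\ev\times\ev$ is a quotient map.

The space $X$ is locally compact and second countable, so it is the union of compact sets $K_j$ with $K_j\subseteq\operatorname{int}K_{j+1}$. Step 1, applied to $t+ct'$ at $c=-1$, shows that the relation $\ev(x)=\ev(x')$ is closed in $X\times X$. Hence the quotients $L_j$ of the $K_j$ are compact Hausdorff spaces, and $\Ac$ is the direct limit of the embeddings $L_j\to L_{j+1}$. Such a direct limit is Hausdorff, and its square is the direct limit of the spaces $L_j\times L_j$ (see \cite{FT77}). This proves the claim.

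{\bf Step 3:} The algebra $\Ac$ has continuous inversion.

By \eqref{dom}, addition and multiplication lift to continuous maps $X\times X\to X$, so they are continuous by Step 2. The maps $\C\to\Ac$ and $G\to\Ac$ are among the $\ev_t$ and are thus continuous. In particular $\Ac$ is a topological algebra. The set $X^\times=\ev^{-1}(\Ac^\times)$ is open by Step 1, so $\Ac^\times$ is open and $X^\times\to\Ac^\times$ is a quotient map. By \eqref{dom}, inversion lifts to a continuous map $X^\times\to X$, and it is therefore continuous.
\end{proof}

\section{Groups in algebras with continuous inversion}

\begin{proposition}\label{factor}
Let $\Ac$ have continuous inversion and a separating dual. Let $G$ be an almost connected locally compact group and $\pi\colon G\to\Ac^\times$ a continuous homomorphism. Then there is a Banach subalgebra $\Bc\subseteq\Ah$ such that $\pi$ is a norm-continuous homomorphism into $\Bc^\times$. Moreover, $G/\ker\pi$ is a linear Lie group.
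\end{proposition}

\begin{proof}
By Lemma~\ref{log}(2) and Remark~\ref{known}(b), $G/\ker\pi$ is a Lie group with finitely many components. We replace $G$ by this quotient and denote its Lie algebra by $\g$.

By Lemma~\ref{log}(1), in coordinates of the second kind $\pi$ has the form $e^{t_1y_1}\cdots e^{t_ny_n}$ with regular $y_i$. So it is smooth as a map into $\Ah$. Put $\phi=\mathrm d\pi(1)$. By the same lemma, $\phi(x)$ is regular and $\pi(\exp x)=e^{\phi(x)}$ for every $x\in\g$. We have $\pi(g)\phi(x)\pi(g)^{-1}=\phi(\Ad(g)x)$, and differentiation in $g$ shows that $\phi$ is a homomorphism of Lie algebras.

Let $K$ be a maximal compact subgroup of $G$. By Theorem~\ref{bounded}, there is an $\Ad(K)$-invariant ball $U\subseteq\g$ such that $\phi(U)$ generates a bounded monoid $\Sigma$. The compact group $\pi(K)$ normalizes $\Sigma$. Hence $\pi(K)\Sigma$ is again a bounded monoid, and it lies in a Banach subalgebra $\Bc$.

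The map $x\mapsto e^{\phi(x)}=\pi(\exp x)$ is continuous from $\g$ into $\Bc$. Since $G=KG_0$, it follows that $\pi(G)\subseteq\Bc^\times$ and that $\pi$ is norm-continuous. Remark~\ref{known}(a) gives the last assertion.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
Let $G$ be an almost connected pro-Lie group, for instance an almost connected locally compact group. The following conditions are equivalent:
\begin{itemize}
\item[(1)] The points of $G$ are separated by continuous homomorphisms into unit groups of algebras with continuous inversion and separating dual.
\item[(2)] They are separated by continuous homomorphisms into unit groups of CIAs.
\item[(3)] They are separated by finite-dimensional representations.
\end{itemize}
In fact the kernel of each homomorphism as in {\rm(1)} is an intersection of kernels of finite-dimensional representations.

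If $G$ is a Lie group, these conditions hold if and only if $G$ is linear. If $G$ is locally compact, it has an injective homomorphism as in {\rm(1)} if and only if it is a linear Lie group.
\end{theorem}

\begin{proof}
Clearly (3) $\Rightarrow$ (2) $\Rightarrow$ (1). The last two assertions follow from Remark~\ref{known}(a) and Proposition~\ref{factor}. So only the statement on kernels needs proof.

Let $\pi\colon G\to\Ac^\times$ be as in (1), and let $\pi(g_0)\ne1$. Choose a continuous seminorm $p$ with $p(\pi(g_0)-1)\ne0$. Let $\Ac_1$ be the intersection of $\Ac$ with the closed span of $\pi(G)$ in $\Ah$, with the topology induced from $\Ac$. Consider its closed ideal
$$J=\{a\in\Ac_1\mid p(bac)=0\text{ for all }b,c\in\Ac_1\}.$$

{\bf Step 1:} The algebra $\Ac_1/J$ has continuous inversion and a separating dual.

We argue as in \cite[Lemma~2.5]{BN08}. For $a\in\Ac_1$ near $0$, \eqref{cauchy} shows that $\sum a^n$ converges in $\Ah$ to $(1-a)^{-1}\in\Ac$, which therefore lies in $\Ac_1$. Thus $\Ac_1$ has continuous inversion. So has $\Ac_1/J$, because the quotient map is open. The seminorms $a\mapsto p(bac)$ descend to $\Ac_1/J$ and separate its points.

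{\bf Step 2:} The homomorphism $\bar\pi\colon G\to(\Ac_1/J)^\times$ factors through a Lie group with finitely many components.

Take $U$ from Lemma~\ref{log}(3), and $N\subseteq\pi^{-1}(U)$ from Remark~\ref{known}(b). For $n\in N$, $g\in G$ and $c\in\Ac_1$ we get
$$p\big(\pi(g)(\pi(n)-1)c\big)=p\big((\pi(gng^{-1})-1)\pi(g)c\big)=0.$$
By linearity and continuity, $\pi(g)$ on the left can be replaced by any $b\in\Ac_1$. Hence $\pi(n)-1\in J$, and $\bar\pi$ factors through $G/N$.

By Proposition~\ref{factor}, $\ker\bar\pi$ is now the kernel of a finite-dimensional representation of $G$. It contains $\ker\pi$ but not $g_0$.
\end{proof}

\begin{remark}
Almost connectedness cannot be omitted, since every discrete group $\Gamma$ embeds in $\ell^1(\Gamma)^\times$. Local compactness is needed in Proposition~\ref{factor}, since $(t_n)\mapsto\exp\sum_{n\ge1}t_nX^n$ embeds $\R^{\mathbb N}$ in the unit group of the CIA $\C[[X]]$.
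\end{remark}

Our second main result describes what happens when nothing is assumed about the dual.

\begin{theorem}\label{nonconvex}
For a connected Lie group $G$ consider the following conditions:
\begin{itemize}
\item[(1)] $G$ has an injective continuous homomorphism into the unit group of an algebra with continuous inversion.
\item[(2)] The points of $G$ are separated by continuous homomorphisms $G\to\Ac^\times$, where $\Ac$ runs through the topological algebras with open unit group.
\item[(3)] The subgroup $G_c$ generated by the compact subgroups of $G$ is linear.
\end{itemize}
Then {\rm(1) $\Rightarrow$ (2) $\Rightarrow$ (3)}. If $G$ has no quotient isomorphic to $\SLt$, all three are equivalent.
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) is trivial. Under the additional hypothesis, (3) $\Rightarrow$ (1) follows from Lemma~\ref{Gc} and Theorem~\ref{fractions}.

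For (2) $\Rightarrow$ (3), let $\Ac^\times$ be open. We claim that each continuous homomorphism $\gamma\colon\R/\Z\to\Ac^\times$ is a trigonometric polynomial. Choose a balanced $0$-neighborhood $W$ with $1+W\subseteq\Ac^\times$, and $\delta=2^{-l}$, $l\ge1$, with $\gamma([0,\delta])\subseteq1+W$. For $0\le t\le\delta$ the spectrum of $\gamma(t)$ then lies in $\{|z-1|<1\}$.

Let $n=2^k$ with $k\ge l$. Since $\gamma(1/n)^n=1$, we have
$$\gamma(1/n)=\sum_{-n/2<m\le n/2}e^{2\pi im/n}P_m$$
with orthogonal idempotents $P_m$ of sum $1$. If $P_m\ne0$, then $e^{2\pi imj/n}$ belongs to the spectrum of $\gamma(j/n)$. So the distance from $mj/n$ to $\Z$ is less than $1/6$ for $1\le j\le\delta n$. Induction on $j$ gives $|mj/n|<1/6$ in this range, whence $|m|<1/(6\delta)$.

Thus the increasing sequence of algebras $\C[\gamma(2^{-k})]$ has bounded dimension. Its union is finite-dimensional, hence closed, and so it contains the image of $\gamma$. This proves the claim.

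By Lemma~\ref{span}, every homomorphism in (2) maps $G_c$ continuously into a finite-dimensional algebra. Remark~\ref{known}(a) now shows that $G_c$ is linear.
\end{proof}

\begin{examples}
(a) If $G$ is connected and nilpotent, then $G_c$ is a torus, so (1) holds. In particular, let $G$ be the three-dimensional Heisenberg group modulo a lattice in its center. This group is not linear, so Theorem~\ref{main} fails without the hypothesis on the dual. Here $G_c$ is a central circle, and we can take $F=\C$ in Lemma~\ref{F}. Every element of the algebra $\Ac$ in Theorem~\ref{fractions} then has rank $0$ or $1$, so $\Ac$ is a division algebra.

(b) The double cover $G$ of $\mathrm{SL}_2(\R)$ is not linear and satisfies $G_c=G$. It therefore has no injective continuous homomorphism into the unit group of any topological algebra whose unit group is open.

(c) For $G=\SLt$ the subgroup $G_c$ is trivial, so (3) holds. We do not know whether (1) holds. By Theorem~\ref{main}, an algebra as in (1) could not have a separating dual.
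\end{examples}

\end{document}
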